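\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.76]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\de}{\operatorname{d}}

\title{The voter model with selection on heterogeneous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
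We study the voter model in which one type has a selective advantage $s$, on a general reversible network where the collision rate of two walks decays at an integrable polynomial rate. We determine the fixation probability of a randomly placed mutant up to logarithmic factors. It is given by Haldane's formula, with an effective population size which depends on $s$ and solves a convex variational problem. The same formula counts the opinions of the neutral model at time $1/s$. On the hyperbolic random graph with $\alpha\in(1/2,1)$ we find three regimes. In the one with strongest selection the fixation probability is $s^\theta$, where $\theta=1+\frac{1-\alpha}{\alpha(2\alpha-1)}$. This differs from the mean-field exponent $1$, and from the exponent $1/(2\alpha-1)$ which we prove for expanders with the same degree tail. Thus the geometry, which does not affect the order of the consensus time, changes both the effect of selection and the approach to consensus.
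\end{abstract}

\section{Introduction and results}

In the voter model two types compete for the vertices of a network, with each vertex repeatedly copying a neighbour. If the types are equally fit, the main quantity of interest is the consensus time. If one of them has an advantage, as in the model of Williams and Bjerknes \cite{WB}, it is the probability that a single mutant takes over. Heterogeneous mean-field theory \cite{ARS,SAR} predicts both quantities from one number, the effective population size. Fernley and Hirsch \cite{FH} confirmed the first prediction on the hyperbolic random graph, despite its slow mixing and many short cycles. Here we determine the second quantity on a general class of networks, and find that the one number has to be replaced by a function of the strength of selection.

\begin{definition}[Voter model with selection]
Let $Q$ be an irreducible generator on a finite set $V$, reversible with respect to the probability measure $\pi$, and put $q(x):=-Q_{xx}$. For $s\in[0,1]$, the set of mutants $\xi_t\subseteq V$ evolves by
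\[
\xi\to\xi\cup\{x\}\ \text{ at rate }(1+s)\sum_{y\in\xi}Q_{xy}\quad(x\notin\xi),
\qquad
\xi\to\xi\setminus\{x\}\ \text{ at rate }\sum_{y\notin\xi}Q_{xy}\quad(x\in\xi).
\]
We write $\xi^A_t$ for the process started from $A$, and set
\[
\Phi(s):=\sum_{x\in V}\p\bigl(\xi^{\{x\}}_t=V\text{ eventually}\bigr).
\]
\end{definition}

So $\Phi(s)/|V|$ is the fixation probability of a uniformly placed mutant, and $\Phi(0)=1$. We also write $Z_t$ for the number of opinions left at time $t$ in the neutral model started with all opinions distinct. Equivalently, $Z_t$ counts coalescing $Q$-walks started from every site.

When $\pi$ is uniform, $|\xi_t|$ is a time-changed biased walk and $\Phi(s)\asymp1+s|V|$. This is Haldane's rule \cite{Hal} that fixation has probability of order $s$; see also \cite{Mar,LHN}. For other $\pi$ there is no such reduction. In the classical case $q\equiv1$, Antal, Redner and Sood \cite[Equation 15]{ARS} predict that for all $s\ll1$
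\begin{equation}\label{eq:ars}
\Phi(s)\asymp1+\frac{s}{\sum_xq(x)\pi(x)^2}.
\end{equation}
Rigorous work on general irregular networks includes formulas for the derivative at $s=0$ \cite{All,MA} and a randomised approximation algorithm \cite{DKPT}. Neither gives the order of $\Phi(s)$ once selection dominates drift. Our correction to \eqref{eq:ars} replaces $\pi$ by the most spread-out measure which the walk can imitate at large deviation cost $s$.

\begin{definition}[Effective population size]
Let $\cE(g):=\frac12\sum_{x,y}\pi(x)Q_{xy}(g(x)-g(y))^2$. The Donsker--Varadhan rate \cite{DV} of a probability measure $\mu$ on $V$ is $I(\mu):=\cE(\sqrt{\mu/\pi})$. For $s\geq0$ define
\[
\frac1{\cN(s)}:=\min\Bigl\{\sum_xq(x)\mu(x)^2:\ I(\mu)\leq s\Bigr\},
\qquad H(s):=1+s\,\cN(s).
\]
\end{definition}

This is a convex problem in $|V|$ variables, and $\cN(0)$ is the mean-field size in \eqref{eq:ars}. Our main assumption is a quantitative version of the escape condition which appears in \cite{Dur,FH}. Write $p_t:=e^{tQ}$ and
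\[
\gamma(t):=\max_x\sum_yq(y)p_t(x,y)^2 .
\]

\begin{definition}[Dispersive chain]
Let $\delta\in(0,1]$, $L\geq2$ and $T\geq1$. The chain is \emph{$(\delta,L,T)$-dispersive} if
\begin{enumerate}[label=(D\arabic*)]
\item $\pi(x)\geq e^{-L}$ for all $x$, and $\pi(x)Q_{xy}\geq e^{-L}$ whenever $Q_{xy}>0$;
\item $q\geq1$, and from every initial state the mean number of jumps in unit time is at most $L$;
\item $\gamma(t)\leq L(t^{-1-\delta}+T^{-1})$ for all $t\geq1$.
\end{enumerate}
\end{definition}

In the applications $L$ is a power of $\log|V|$ and $T=\cN(0)$. For the rate one simple random walk on a graph, (D1) and (D2) are then automatic. No assumption is made on degree moments, local structure or the mixing time.

\begin{theorem}\label{thm:general}
For every $\delta\in(0,1]$ there is $C<\infty$ such that every $(\delta,L,T)$-dispersive chain satisfies, for $L^C/T\leq s\leq1/(9L)$,
\begin{equation}\label{eq:main}
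L^{-C}H(L^{-C}s)\ \leq\ \Phi(s)\ \leq\ 2\,\e Z_{1/(9Ls)}\ \leq\ L^CH(L^Cs).
\end{equation}
\end{theorem}

We solve the variational problem for the whole family of models considered in \cite{FH}.

\begin{definition}[Hyperbolic random graph]
Given $\alpha\in(1/2,1)$ and $\nu>0$, let $R:=2\log(n/\nu)$. Place ${\rm Pois}(n)$ independent points in the hyperbolic disk of radius $R$, with uniform angle and radial density proportional to $\sinh(\alpha r)$. Join the pairs at distance less than $R$, and let $\cG$ be the largest component. For $\varphi\geq0$ the copying rates on $\cG$ are $Q_{xy}=\de(x)^{\varphi-1}\1_{\{x\sim y\}}$, where $\de$ is the degree.
\end{definition}

Below, $\approx$ is equality up to a factor $(\log n)^{O(1)}$.

\begin{theorem}\label{thm:hrg}
Fix $\alpha\in(1/2,1)$, $\nu>0$ and $\varphi\geq0$, and put
\[
\beta:=\frac{(2-2\alpha-\varphi)_+}{2\alpha(2\alpha-1)}.
\]
With high probability $\cG$ is such that, simultaneously for all $s\in(0,1]$,
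\[
\Phi(s)\ \approx\ \e(Z_{1/s}\mid\cG)\ \approx\ 1+sn\,\bigl(s\vee n^{1-2\alpha}\bigr)^{\beta}.
\]
\end{theorem}

For the classical dynamics $\varphi=0$, the fixation probability is therefore
\[
\frac{\Phi(s)}{|V|}\approx
\begin{cases}
n^{-1},& s\leq n^{1/\alpha-2},\\
s\,n^{1-1/\alpha},& n^{1/\alpha-2}\leq s\leq n^{1-2\alpha},\\
s^{\theta},& n^{1-2\alpha}\leq s\leq1,
\end{cases}
\qquad\theta=1+\frac{1-\alpha}{\alpha(2\alpha-1)}.
\]
The first threshold is the inverse of the consensus time found in \cite{FH}. The second is, up to logarithms, the spectral gap found in \cite{KM}. Above it, \eqref{eq:ars} fails by a polynomial factor. Likewise, the mean density of opinions decays as $t^{-\theta}$ until the relaxation time. The exponent $\theta$ is not determined by the degrees, as the next result shows.

\begin{corollary}[Expanders]\label{cor:exp}
Let $\alpha\in(1/2,1)$. Consider the rate one simple random walk on a sequence of loopless multigraphs with $n$ vertices, degrees $d_i\asymp(n/i)^{1/(2\alpha)}$ and relaxation time $t_{\rm rel}\leq(\log n)^{O(1)}$. Uniformly in $s\in(0,1]$,
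\[
\Phi(s)\ \approx\ \e Z_{1/s}\ \approx\ 1+sn\,\bigl(s\vee n^{1/(2\alpha)-1}\bigr)^{(2-2\alpha)/(2\alpha-1)} .
\]
\end{corollary}

This covers the configuration model with such degrees, minimum degree at least three and loops deleted, which is an expander with high probability \cite[Lemma 3.2]{GMS}. The fixation probability in its last regime is $s^{1/(2\alpha-1)}$. For example, at degree exponent $2\alpha+1=5/2$ it is $s^2$ on the configuration model and $s^{5/3}$ on the hyperbolic graph.

The difference has a simple explanation. In both graphs a nearly optimal $\mu$ avoids the vertices of degree above some $d$. On an expander this costs their stationary mass $d^{1-2\alpha}$. On the hyperbolic graph the walk visits a hub in long bursts, so avoiding the hubs costs only $d^{2\alpha(1-2\alpha)}$.

The exponent $1/(2\alpha-1)$ has appeared in related mean-field problems. It was predicted for the density of annihilating walks on uncorrelated networks in \cite{CBP}. It is also the fixation exponent for unstructured populations with heavy-tailed offspring numbers \cite{OH,BBDP}. Sharp $1/t$ asymptotics for coalescing walks on transitive graphs and on certain configuration models are proved in \cite{HLYZ}. We know of no earlier appearance of \eqref{eq:main} or of $\theta$.

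Our results identify exponents rather than constants. In particular, for fixed $s$ Theorem \ref{thm:hrg} says only that the fixation probability is at least $(\log n)^{-O(1)}$. Also, (D2) excludes chains with very slow sites, such as the one associated with the Birth--death Moran process on a star.

The upper bound in Theorem \ref{thm:general} treats non-colliding paths as an independent set in a graph on path space, and uses the algorithm of Kleitman and Winston \cite{KW}. For the lower bound it is enough to keep a mutant colony alive for a time $e^{O(L)}$, since by then the process has been absorbed with high probability. We therefore never need to describe how the colony spreads. We build an approximate supermartingale from a Poisson cloud of sticky walks, of the kind studied by Howitt and Warren \cite{HW}, running inside the dual process. Poisson initial states are a standard tool for such duals; see \cite{AS}. On the hyperbolic graph all estimates come from Poincar\'e inequalities along a dyadic tiling similar to that of \cite{KSS}.

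\subsection{Asymptotic notation}

For general chains, $C$ denotes a constant depending only on $\delta$. As $L\geq2$, constant factors can be absorbed into powers of $L$.

For sequences of graphs, $X\lesssim Y$ means $X\leq(\log n)^CY$ for all large $n$, where $C$ depends only on the fixed parameters. We write $X\approx Y$ if $X\lesssim Y\lesssim X$, and $X\asymp Y$ for comparison up to constants. A quantity is \emph{log-large} if it exceeds a sufficiently high fixed power of $\log n$.

\subsection{The voter model}

For $x\neq y$, draw \emph{neutral arrows} $(x,y)$ at rate $Q_{xy}$, at which $x$ takes the type of $y$. Also draw \emph{selective arrows} $(x,y)$ at rate $sQ_{xy}$, at which $x$ becomes a mutant if $y$ is one. This construction is monotone in $s$ and in the initial set.

Reading the arrows backwards gives the dual process $\eta_t$. A particle at $x$ moves to $y$ at a neutral arrow and gives birth onto $y$ at a selective arrow, and particles on the same site merge. If $\eta_0=V$ then $\p(\xi_t^{\{x\}}\neq\varnothing)=\p(x\in\eta_t)$, so
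\begin{equation}\label{eq:dual}
\Phi(s)=\lim_{t\to\infty}\e|\eta_t| .
\end{equation}

Let $X,Y$ be independent $Q$-walks, and let $k_t(x,y):=p_t(x,y)/\pi(y)$, which is symmetric. We use two standard facts. The first is the Feynman--Kac bound
\begin{equation}\label{eq:fk}
\log\e_\pi\exp\int_0^th(X_r)\,dr\leq t\max_\mu\{\mu(h)-I(\mu)\}.
\end{equation}
The second is Khasminskii's lemma: for any Markov chain and $h\geq0$, if $\int_0^th(X_r)\,dr$ has mean at most $c<1$ from every state, then its exponential has mean at most $1/(1-c)$.

The function $\gamma$ is nonincreasing, since $p_{t+r}(x,\cdot)$ is a mixture of the measures $p_t(z,\cdot)$. For a dispersive chain, (D2), (D3) and Cauchy--Schwarz give
\begin{equation}\label{eq:Gamma}
\max_{x,y}\e_{x,y}\int_0^Tq(X_r)\1_{\{X_r=Y_r\}}\,dr\leq L+\int_1^T\gamma(r)\,dr\leq\Gamma:=L(2+1/\delta).
\end{equation}

The following is the middle inequality in \eqref{eq:main}.

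\begin{lemma}[Selection and time]\label{lem:time}
Under (D2), if $t:=1/(9Ls)\geq1$ then $\Phi(s)\leq2\,\e Z_t$.
\end{lemma}

\begin{proof}
Without merging, the mean number of descendants at time $t$ of a dual particle at $x$ is
\[
\bigl(e^{t((1+s)Q+sq)}1\bigr)(x)\leq\e_x\exp\Bigl(s\int_0^{2t}q(X_r)\,dr\Bigr)\leq\frac32 .
\]
Here we used Khasminskii's lemma and $sL\lceil2t\rceil\leq1/3$. Merging only removes births, so the mean number of births in $\eta$ during $[r,r+t]$ is at most $\frac12\e|\eta_r|$. Every particle of $\eta_{r+t}$ is reached through neutral arrows from a site at time $r$ or from one of these births. Hence $\e|\eta_{r+t}|\leq\e Z_t+\frac12\e|\eta_r|$. Let $r\to\infty$ and use \eqref{eq:dual}.
\end{proof}

For the lower bound we multiply all arrow rates by $2/(2+s)$, which does not change $\Phi(s)$. We call the result the \emph{slowed} process.

\begin{definition}[Labels]
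Under $\p_y$, labels $X^1,\dots,X^K$ start at $y$ and follow the slowed dual arrows. At a neutral arrow $(x,z)$ all labels at $x$ move to $z$. At a selective arrow $(x,z)$ each label at $x$ moves to $z$ independently with probability $1/2$.
\end{definition}

Each label is exactly a $Q$-walk, and two labels move independently while they are apart. Labels with a common starting point form a family. The next lemma bounds the interaction between different families by a deterministic killing rate.

\begin{lemma}[Poisson comparison]\label{lem:poisson}
Let $\lambda>0$ and $\chi(x):=K\lambda\pi(x)$. Kill all labels at $x$ at rate $q(x)(e^{\chi(x)}-1)$. In addition, at each arrow from $x$, kill all the labels which move with probability $1-e^{-\chi(x)}$. Then for all $A,S\subseteq V$ the slowed process satisfies
\[
\e\exp\bigl(-\lambda\pi(\xi^A_t\cap S)\bigr)\leq e^{-F_t(A)},
\]
where
\[
F_t(A):=\lambda\sum_{y\in S}\pi(y)\,\p_y(\text{a living label is in $A$ at time $t$}).
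\]
\end{lemma}

\begin{proof}
Put $\Delta_x:=F_t(A\cup\{x\})-F_t(A\setminus\{x\})$. This is the mass of the families with a living label at $x$ and none in $A\setminus\{x\}$. Each label is a $Q$-walk started from a measure at most $\lambda\pi$, so $0\leq\Delta_x\leq\chi(x)$. Let $c_x$ be the rate at which $x$ changes type when the set of mutants is $A$. We bound the contribution to $\partial_tF_t(A)$ of the events at each site $x$.

If $x\notin A$, only arrows from $x$ into $A$ contribute. Their total rate is $c_x$, so they contribute at most
\[
c_xe^{-\chi(x)}\Delta_x\leq c_x(1-e^{-\Delta_x}).
\]
If $x\in A$, no event at $x$ contributes positively. The neutral arrows from $x$ out of $A$ have total rate $c_x\leq q(x)$. Together with the killing at $x$, they contribute at most
\[
-c_xe^{\chi(x)}\Delta_x\leq c_x(1-e^{\Delta_x}).
\]
Writing $\cL$ for the generator of $\xi$, the sum of these bounds is $-e^{F_t}\cL e^{-F_t}$ evaluated at $A$. Thus $\partial_te^{-F_t}\geq\cL e^{-F_t}$, and so $e^{-F_t}\geq e^{t\cL}e^{-F_0}$. Finally, $F_0(A)=\lambda\pi(A\cap S)$.
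\end{proof}

\subsection{The hyperbolic graph}

Theorem \ref{thm:general} reduces Theorem \ref{thm:hrg} to the following statement about a single walk, which is proved in Section \ref{sec:hrg}.

\begin{proposition}[Walk estimates]\label{prop:hrg}
In the setting of Theorem \ref{thm:hrg}, with high probability:
\begin{enumerate}[label=(\roman*)]
\item $\cN(s)\approx n(s\vee n^{1-2\alpha})^\beta$ uniformly in $s\in[0,1]$;
\item the chain is $(1/\alpha-1,L,\cN(0))$-dispersive for some $L\lesssim1$.
\end{enumerate}
\end{proposition}

\section{Proofs of the main theorems}

We begin with the last inequality in \eqref{eq:main}.

\begin{proof}[Upper bound in Theorem \ref{thm:general}]
It suffices to show that
\begin{equation}\label{eq:upper}
\e Z_t\leq112\,\Gamma L\,H(6L/t),\qquad1\leq t\leq T.
\end{equation}
All paths in this proof are defined on $[0,t]$.

\emph{Paths in any set which is not too small meet often.} Let $\cA$ be a set of paths with $\p_\pi(\cA)\geq e^{-6L}$. Under $\p_\pi(\cdot\mid\cA)$, let $\mu_r$ be the law of $X_r$, and put $\bar\mu:=t^{-1}\int_0^t\mu_r\,dr$. Jensen's inequality and \eqref{eq:fk} give, for every $h$,
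\[
t\bar\mu(h)\leq6L+t\max_\mu\{\mu(h)-I(\mu)\}.
\]
Since $I$ is continuous and convex, it follows that $I(\bar\mu)\leq6L/t$.

Now sample $X$ and $Y$ independently from $\p_\pi(\cdot\mid\cA)$, and let $J:=\int_0^tq(X_r)\1_{\{X_r=Y_r\}}\,dr$. By convexity,
\[
\e J=\int_0^t\sum_xq(x)\mu_r(x)^2\,dr\geq\frac t{\cN(6L/t)}.
\]
The two paths meet with probability at least $\sum_x\mu_0(x)^2\geq1/|V|\geq e^{-L}$. So, for unconditioned stationary walks, the event that both lie in $\cA$ and meet has probability at least $e^{-13L}$. For these walks $\e e^{J/(2\Gamma)}\leq2$, by \eqref{eq:Gamma} and Khasminskii's lemma. By Jensen's inequality, the mean of $J$ given that event is at most $2\Gamma\log(2e^{13L})\leq28\Gamma L$. Therefore two samples from $\p_\pi(\cdot\mid\cA)$ meet with probability at least
\begin{equation}\label{eq:p}
p:=\frac{t}{28\,\Gamma L\,\cN(6L/t)}.
\end{equation}

\emph{Encoding non-colliding paths.} Let $m:=\lceil12L/p\rceil$. We claim that $\e Z_t\leq2m+1$, which gives \eqref{eq:upper}. We may assume $2m\leq|V|$.

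Suppose that no two of the paths $\omega_1,\dots,\omega_{2m}$ meet. Start with $\cA$ equal to the whole path space, and repeat the following while $\p_\pi(\cA)\geq2e^{-6L}$. Let $\cB$ consist of the paths in $\cA$ which meet a sample from $\p_\pi(\cdot\mid\cA)$ with probability at least $p/2$. Then $\p_\pi(\cA\setminus\cB)<\p_\pi(\cA)/2$, as otherwise $\cA\setminus\cB$ would contradict \eqref{eq:p}.
\begin{itemize}
\item If no $\omega_i$ lies in $\cB$, record $0$ and delete $\cB$ from $\cA$.
\item Otherwise record the least $i$ with $\omega_i\in\cB$, and delete from $\cA$ all paths meeting $\omega_i$.
\end{itemize}
Each step multiplies $\p_\pi(\cA)$ by at most $1-p/2$, so there are at most $m$ steps. The final set is determined by the record and the recorded paths. It has probability less than $2e^{-6L}$ and contains all the unrecorded paths, of which there are at least $m$. There are at most $(2m+2)^m\leq(2e^L)^m$ records. Hence $2m$ independent stationary walks have no meeting with probability at most $(4e^{-5L})^m$.

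If $Z_t\geq2m$, some $2m$ of the coalescing walks have not met, and these walks are independent until a meeting. A union bound over their initial sites and (D1) give
\[
\p(Z_t\geq2m)\leq e^{2mL}(4e^{-5L})^m\leq e^{-L}\leq1/|V|.
\]
This proves the claim.
\end{proof}

The lower bound rests on the following proposition.

\begin{proposition}[Persistent weight]\label{prop:weight}
There is $C_1=C_1(\delta)$ with the following property. Suppose that the chain is $(\delta,L,T)$-dispersive and
\begin{equation}\label{eq:window}
0<s\leq L^{-C_1},\qquad\tau:=L^{C_1}/s\leq L^{-C_1}T.
\end{equation}
Then there are $S\subseteq V$ and $\lambda>0$ such that $\lambda\pi(x)\leq1$ on $S$,
\begin{equation}\label{eq:mass}
\lambda\pi(S)\geq L^{-C_1}\,\tau^{-1}\cN\bigl(1/(200\tau)\bigr),
\end{equation}
and $M(A):=\lambda\pi(A\cap S)$ satisfies, for the slowed process and every $A\subseteq V$,
\begin{equation}\label{eq:super}
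\e\,e^{-M(\xi^A_{2\tau})}\leq e^{-M(A)}+e^{-6L}.
\end{equation}
\end{proposition}

We prove it in Sections \ref{sec:sep} and \ref{sec:core}, after deducing the main results.

\begin{proof}[Lower bound in Theorem \ref{thm:general}]
First assume \eqref{eq:window}, and work with the slowed process. By reversibility $\pi(\xi_t)$ is a submartingale. Before absorption there is a pair $x\in\xi_t$, $y\notin\xi_t$ with $Q_{xy}>0$, so $\pi(\xi_t)^2$ has drift at least
\[
\tfrac23\bigl(Q_{xy}\pi(x)^2+Q_{yx}\pi(y)^2\bigr)\geq e^{-2L}.
\]
The absorption time thus has mean at most $e^{2L}$, and exceeds $e^{4L}$ with probability at most $e^{-2L}$.

Iterate \eqref{eq:super} $j:=\lceil e^{4L}\rceil$ times. For $x\in S$ this gives
\[
\p\bigl(\xi^{\{x\}}_{2j\tau}\neq\varnothing\bigr)\geq1-e^{-\lambda\pi(x)}-je^{-6L}\geq\tfrac12\lambda\pi(x)-2e^{-2L}.
\]
So the mutant at $x$ fixes with probability at least $\frac12\lambda\pi(x)-3e^{-2L}$. Summing over $S$ gives $\Phi(s)\geq\frac12\lambda\pi(S)-1$. As also $\Phi(s)\geq1$, we obtain $\Phi(s)\geq\max\{1,\lambda\pi(S)/4\}$.

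If $s$ is as in the theorem and $C\geq3C_1$, then $L^{-C_1}s$ satisfies \eqref{eq:window}. Monotonicity of $\Phi$ and \eqref{eq:mass} give the first inequality in \eqref{eq:main}, for a sufficiently large $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hrg}]
We have $\cN\leq|V|$ because $q\geq1$. With Proposition \ref{prop:hrg}(i), this shows that multiplying $s$ by a polylogarithmic factor changes $H(s)$ by at most a polylogarithmic factor. Theorem \ref{thm:general} with $T=\cN(0)$ then gives
\[
\Phi(s)\approx\e(Z_{1/(9Ls)}\mid\cG)\approx H(s),\qquad L^C/T\leq s\leq1/(9L).
\]
These quantities are $\approx1$ at the left endpoint and $\approx n$ at the right endpoint. Both $\Phi$ and $Z$ are monotone and lie between $1$ and $|V|$, which covers the remaining values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Here $\gamma\leq1$, and $p_t(x,y)\leq2\pi(y)$ once $t\geq Ct_{\rm rel}\log n$. The chain is therefore $(1,L,\cN(0))$-dispersive with $L\lesssim1$. By the preceding proof, it remains to find $\cN$. For $1\leq j\leq n/2$ put
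\[
s_j:=(j/n)^{1-1/(2\alpha)},\qquad N_j:=n\,s_j^{(2-2\alpha)/(2\alpha-1)}.
\]
The first $j$ vertices have $\pi$-mass $\asymp s_j$. Conditioning $\pi$ to avoid them gives a measure with $I(\mu)\leq Cs_j$ and $\sum\mu^2\asymp1/N_j$. Also $\cN(0)\asymp N_1$. This proves the required lower bound on $\cN$.

Conversely, if $I(\mu)\leq s$ then $g:=\sqrt{\mu/\pi}$ has $\pi(g^2)=1$ and variance at most $st_{\rm rel}$. Take the least $j$ with $s_j\geq Cst_{\rm rel}$, for a large constant $C$. The vertices $j,\dots,2j$ have mass $\asymp s_j$, and Chebyshev's inequality gives $g\geq1/2$ on at least half of this mass. Hence $\sum\mu^2\gtrsim1/N_j$. If there is no such $j$, then $s\gtrsim1$ and we use $\cN\leq n$.
\end{proof}

\subsection{Separation of labels}\label{sec:sep}

In this section and the next we assume the hypotheses of Proposition \ref{prop:weight}. For a small absolute constant $c_0$, set
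\begin{equation}\label{eq:param}
p_0:=\frac{c_0}{L^2},\quad
\kappa:=\frac{p_0}{128},\quad
K:=\Bigl\lceil\frac3{\kappa^2}\Bigr\rceil,\quad
\Lambda:=48KL+1,\quad
\epsilon:=\frac1{K^2\Lambda},\quad
\epsilon_1:=\frac{p_0\epsilon}{64}.
\end{equation}
All of these lie between two fixed powers of $L$, and none depends on $C_1$. For a path on $[0,\tau]$ define
\[
W_0:=\pi(X_\tau)+\int_0^\tau q(X_r)\pi(X_r)\,dr .
\]
Let $\mathsf{Late}$ be the event that $X^1_r=X^2_r$ for some $r\in[\tau,2\tau]$.

\begin{lemma}[Separation]\label{lem:sep}
If $C_1$ is large enough in terms of $\delta$, then for every $x$,
\[
\e_x\bigl[W_0\,k_\tau(x,X_\tau)\bigr]\leq\epsilon_1
\qquad\text{and}\qquad
\p_x(\mathsf{Late})\leq\epsilon_1 .
\]
\end{lemma}

\begin{proof}
By reversibility, Cauchy--Schwarz and \eqref{eq:Gamma}, the expectation equals
\[
\sum_yp_\tau(x,y)^2+\int_0^\tau\sum_yq(y)p_r(x,y)p_{2\tau-r}(x,y)\,dr
\leq\gamma(\tau)+\sqrt{\Gamma\tau\gamma(\tau)}.
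\]
Since $\tau\gamma(\tau)\leq L(\tau^{-\delta}+\tau/T)$, the first claim follows from \eqref{eq:window}.

For $1\leq r\leq3\tau$, let $\omega(r)$ be the maximum over initial states of the probability that two independent walks are together at some time in $[r,3\tau]$. Two walks which are together accumulate, during the next unit of time, a mean value of $\int q\1_{\{X=Y\}}$ of at least $(1-e^{-2})/2\geq1/3$. Therefore
\begin{equation}\label{eq:omega}
\omega(r)\leq3\int_r^{4\tau}\gamma(u)\,du\leq3L\bigl(r^{-\delta}/\delta+4\tau/T\bigr).
\end{equation}
Put $t_0:=\lceil(12L/\delta)^{1/\delta}\rceil$ and $j_0:=\lceil4Lt_0\rceil$. For large $C_1$ we have $t_0\leq\tau$, $\omega(t_0)\leq1/2$ and $sj_0\leq1$.

Let $P$ be the jump kernel of $Q$. Let $e(z)$ be the probability that independent walks started from $z$ and from $P(z,\cdot)$ do not meet within time $2\tau$. Start $X$ and $Y$ at any $x$. With probability at least $1/4$, they are apart throughout $[t_0,3\tau]$ and $X$ makes fewer than $j_0$ jumps by time $t_0$. On this event they separate during one of the first $j_0$ holding periods of $X$, and then stay apart for time $2\tau$. Such separations occur at rate at most $2q(X_r)e(X_r)$. Taking expectations,
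\begin{equation}\label{eq:escape}
\sum_{i<j_0}P^ie(x)\geq\frac18\qquad\text{for every }x.
\end{equation}

Now divide the motion of $(X^1,X^2)$ into rounds, each consisting of a period together followed by a period apart. Call a round \emph{final} if its period apart exceeds $2\tau$. While the labels are together, each move is a separation with probability $\sigma:=2s/(4+3s)$, and is otherwise a joint $P$-step. Apply \eqref{eq:escape} to successive blocks of $j_0$ steps. As $\sigma j_0\leq1/2$, a round started anywhere is final with probability
\[
\sum_{i\geq0}\sigma(1-\sigma)^iP^ie(x)\geq\frac\sigma8\sum_{l\geq1}(1-\sigma)^{lj_0}\geq\frac1{16j_0}.
\]

Separation occurs at rate at least $s/3$, so a period together has mean at most $3/s$. The length of a period apart, counted only when the round is not final, has mean at most $\sqrt\tau+2\tau\omega(\sqrt\tau)$. Hence the separation time $\zeta$ in the first final round satisfies
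\[
\e\zeta\leq16j_0\bigl(3/s+\sqrt\tau+2\tau\omega(\sqrt\tau)\bigr).
\]
We have $\mathsf{Late}\subseteq\{\zeta\geq\tau\}$. Markov's inequality, \eqref{eq:window} and \eqref{eq:omega} give the second claim.
\end{proof}

\subsection{Construction of the persistent weight}\label{sec:core}

For a path on $[0,\tau]$ which visits $x_0,\dots,x_j$ in turn, put
\[
W:=\sum_{i=0}^j\pi(x_i)+\int_0^\tau q(X_r)\pi(X_r)\,dr .
\]
Call the path \emph{$m$-good} if $W\leq m$ and $k_\tau(X_0,X_\tau)\leq\epsilon/m$. This property is invariant under time reversal. The first condition protects a label from the killing in Lemma \ref{lem:poisson}. The second prevents good labels from concentrating in a set of mass $\Lambda m$.

\begin{lemma}[Core]\label{lem:core}
Write $N:=\cN(1/(200\tau))$. There are $m>0$ and $S\subseteq V$ with $\pi(S)/m\geq2\kappa^2N/\tau$ such that, for every $x\in S$,
\begin{gather}
\p_x(X\text{ is $m$-good},\ X_\tau\in S)\geq\kappa,\label{eq:core1}\\
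\sum_{y\in S}\pi(y)\,\p_y(X^1_{2\tau}=x,\ \mathsf{Late})\leq\epsilon\,\pi(x).\label{eq:core2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu=\pi g^2$, with $g\geq0$, be a minimiser in the definition of $N$. Thus $\tau\cE(g)\leq1/200$.

\emph{Typical paths from $\mu$.} We use the decomposition of Lyons and Zheng \cite{LZ}. Under $\p_\pi$,
\[
g(X_r)-g(X_0)=\tfrac12U_r-\tfrac12(\hat U_\tau-\hat U_{\tau-r}),
\]
where $U$ and $\hat U$ are the Dynkin martingales of $g$ for the path and for its reversal. Both have second moment $2\tau\cE(g)$ at time $\tau$. By Doob's inequality,
\[
\e_\pi\sup_{r\leq\tau}(g(X_r)-g(X_0))^2\leq\tfrac{25}2\tau\cE(g)\leq\tfrac1{16}.
\]
Since $d\p_\mu=g(X_0)^2d\p_\pi$, the event $G:=\{\min_{r\leq\tau}g(X_r)\geq g(X_0)/2\}$ has $\p_\mu(G^c)\leq1/4$. Moreover,
\[
\e_\mu\bigl[g(X_0)^2W_0;\,G\bigr]\leq16(1+\tau)\sum_xq(x)\pi(x)^2g(x)^4\leq32\tau/N .
\]
Also $\p_\mu(g(X_0)<1/4)\leq1/16$. By Markov's inequality and Lemma \ref{lem:sep}, with $\p_\mu$-probability at least $1-\frac14-\frac14-\frac1{16}-\frac18>\frac14$ we have
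\begin{equation}\label{eq:typical}
G,\qquad g(X_0)^2W_0\leq128\tau/N,\qquad g(X_0)\geq\tfrac14,\qquad W_0k_\tau(X_0,X_\tau)\leq8\epsilon_1 .
\end{equation}

\emph{Choice of scale.} By (D1) and (D2), $g\leq e^{L/2}$ and $\tau e^{-L}\leq W_0\leq\tau(L+1)$. So on the event \eqref{eq:typical} each of $g(X_0)$ and $W_0$ falls in one of $O(L)$ dyadic ranges. If $c_0$ is small enough, there are $u,m_0$ such that with $\p_\mu$-probability at least $2p_0$ we have \eqref{eq:typical} together with
\[
u\leq g(X_0)<2u,\qquad m_0/2<W_0\leq m_0 .
\]
In particular $m_0\leq256\tau/(u^2N)$.

The difference $W-W_0$ is the sum of $\pi(X_{r-})$ over the jump times, whose compensator is $\int q\pi(X_r)\,dr$. Stopping when the compensator reaches $m_0$ gives
\[
\p_\mu(W-W_0>m_0/p_0,\ W_0\leq m_0)\leq p_0 .
\]
Put $m:=2m_0/p_0$ and $B:=\{g\geq u/2\}$, so that $\pi(B)\leq4/u^2$. Note that $16\epsilon_1/m_0\leq\epsilon/m$. With $\p_\mu$-probability at least $p_0$, the path is therefore $m$-good, has both endpoints in $B$, and has $g(X_0)<2u$. Thus the symmetric measure
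\[
\Pi(x,y):=\p_\pi(X_0=x,\ X_\tau=y,\ X\text{ is $m$-good})
\]
gives $B\times B$ mass at least $p_0/(4u^2)$.

\emph{Pruning.} Delete from $B$ every $x$ with
\[
\sum_{y\in B}\pi(y)\p_y(X^1_{2\tau}=x,\ \mathsf{Late})>\epsilon\pi(x).
\]
By Lemma \ref{lem:sep} the deleted set has $\pi$-mass at most $\epsilon_1\pi(B)/\epsilon\leq p_0/(16u^2)$. The remaining pairs thus have $\Pi$-mass at least $p_0/(8u^2)$.

Next, repeatedly delete a vertex $x$ for which $\Pi(x,\cdot)$ gives the current set mass less than $\kappa\pi(x)$. These deletions remove $\Pi$-mass at most $2\kappa\pi(B)\leq p_0/(16u^2)$ in total. The final set $S$ satisfies \eqref{eq:core1} and \eqref{eq:core2}, and $\pi(S)\geq\Pi(S\times S)\geq p_0/(16u^2)$. Since $m\leq512\tau/(p_0u^2N)$, the bound on $\pi(S)/m$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Take $m$ and $S$ from Lemma \ref{lem:core}, and put $\lambda:=1/(8Km)$. Then \eqref{eq:mass} holds for large $C_1$. Each $x\in S$ starts an $m$-good path, so $\pi(x)\leq m$ and $\lambda\pi(x)\leq1$.

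First let $A\subseteq S$ have $\pi(A)\leq\Lambda m$. Write $\mathbf P:=\sum_{y\in S}\pi(y)\p_y$. Let $E_i$ be the event that label $i$ is $m$-good on both $[0,\tau]$ and $[\tau,2\tau]$, and ends in $A$. Reversing time and using \eqref{eq:core1} twice,
\[
\mathbf P(E_i)\geq\kappa^2\pi(A).
\]
By \eqref{eq:core2}, $\mathbf P(E_1\cap\mathsf{Late})\leq\epsilon\pi(A)$. After time $\tau$ the first two labels agree with independent walks until they are together. Given the past at time $\tau$, the probability of $(E_1\cap E_2)\setminus\mathsf{Late}$ is therefore at most
\[
p_\tau(X^1_\tau,A)\sum_{z\in A}p_\tau(X^2_\tau,z)\1_{\{k_\tau(X^2_\tau,z)\leq\epsilon/m\}}\leq\epsilon\Lambda\,p_\tau(X^1_\tau,A).
\]
It follows that $\mathbf P(E_1\cap E_2)\leq\epsilon(1+\Lambda)\pi(A)\leq2\pi(A)/K^2$. The labels are exchangeable, so the Bonferroni inequality gives
\[
\mathbf P\Bigl(\bigcup_iE_i\Bigr)\geq(K\kappa^2-1)\pi(A)\geq2\pi(A).
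\]

Now condition on the paths of all labels and add the killing of Lemma \ref{lem:poisson}. On $E_i$ we have $\chi\leq1/8$ along the path of label $i$, and hence $e^\chi-1\leq2\chi$. This label survives with probability at least $\exp(-2K\lambda\cdot2m)\geq1/2$. Thus $F_{2\tau}(A)\geq\lambda\pi(A)=M(A)$, and the lemma gives
\[
\e\,e^{-M(\xi^A_{2\tau})}\leq e^{-M(A)}.
\]

For a general $A$, choose $A'\subseteq A\cap S$ with $\min\{M(A),6L\}\leq M(A')\leq6L+\lambda m$. Then $\pi(A')\leq\Lambda m$ and $\xi^{A'}\subseteq\xi^A$. The last display applied to $A'$ proves \eqref{eq:super}.
\end{proof}

\subsection{Poincar\'e inequalities on the hyperbolic graph}

From now on $a:=2\alpha\in(1,2)$. Rescale the angles to a circle of length $n$; all distances below are measured on this circle. A vertex $v$ at radius $r_v$ has \emph{weight} $w(v):=e^{(R-r_v)/2}\geq1$.

A \emph{scale} is a number $\ell=n2^{-j}\geq(\log n)^{2/(1-\alpha)}$ with $j\geq0$ an integer, and $\ell_0$ is the smallest scale. An \emph{arc} is a dyadic interval of the circle whose length is a scale. With the constant $C_0$ of Lemma \ref{lem:counts}, the \emph{tile} of an arc $B$ is
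\[
\cT(B):=\bigl\{v\text{ with angle in }B:\ C_0\sqrt{|B|}\leq w(v)<C_0\sqrt{2|B|}\bigr\}.
\]
We work on the event of Lemma \ref{lem:counts}, and use Lemma \ref{lem:local} throughout. In particular, tiles lie in $\cG$, $|\cT(B)|\gtrsim|B|^{1-\alpha}$, and $\de(v)\approx w(v)$ on $\cG$.

For a function $f$ on $\cG$ put
\[
\cD_v(f):=\sum_{z\sim v}(f(v)-f(z))^2,\qquad
\cD(f):=\frac12\sum_v\cD_v(f),\qquad
\|f\|^2:=\sum_v\de(v)^{1-\varphi}f(v)^2 .
\]
Let $F_\ell$ be the step function on the circle whose value on an arc $B$ of length $\ell$ is the mean of $f$ over $\cT(B)$. Write $F:=F_{\ell_0}$, and let $\langle\cdot\rangle_B$ be the Lebesgue average over $B$. The vertices in tiles of scale $\ell_0$ have degree $\lesssim1$, so
\begin{equation}\label{eq:bottom}
\int F^2\lesssim\|f\|^2,\qquad\int|F|\lesssim\sum_v\de(v)^{1-\varphi}|f(v)|.
\end{equation}

\begin{lemma}[Comparison of averages]\label{lem:poincare}
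For scales $\ell'\leq\ell$,
\begin{equation}\label{eq:P1}
\int(F_\ell-F_{\ell'})^2\lesssim\ell^{a-1}\cD(f).
\end{equation}
If $v$ has angle in an arc $B$ and $\ell\leq|B|\leq w(v)\sqrt\ell$, then
\begin{equation}\label{eq:P2}
(f(v)-\langle F_\ell\rangle_B)^2\lesssim\frac{\ell^\alpha}{|B|}\cD_v(f).
\end{equation}
Finally,
\begin{equation}\label{eq:P3}
\|f\|^2\leq\sum_v\de(v)f(v)^2\lesssim\int F^2+\cD(f).
\end{equation}
\end{lemma}

\begin{proof}
The tile of an arc of length $\ell$ is completely joined to the tile of its parent arc, by $\gtrsim\ell^{2-a}$ edges. Jensen's inequality over these edges gives $\int(F_\ell-F_{2\ell})^2\lesssim\ell^{a-1}\cD(f)$. The triangle inequality then proves \eqref{eq:P1}.

In the second assertion, \eqref{eq:star} joins $v$ to all the $|B|/\ell$ tiles of scale $\ell$ within $B$. Jensen's inequality gives \eqref{eq:P2}.

For \eqref{eq:P3} we assign an arc $B_v$ to each vertex. If $w(v)\geq\ell_0$, take the longest arc containing its angle with $|B_v|\leq w(v)$. Otherwise take the arc of length $\ell_0$ given by Lemma \ref{lem:local}. We claim that
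\[
\sum_v\de(v)(f(v)-\langle F\rangle_{B_v})^2\lesssim\cD(f).
\]
For vertices of the first kind, this is \eqref{eq:P2} with $\ell=\ell_0$. For those of the second kind, use Cauchy--Schwarz along the path in Lemma \ref{lem:local}, followed by an average over the clique $\cT(B_v)$. The paths have length $\lesssim1$. Each edge is used by $\lesssim1$ vertices $v$, because $v$ must lie within distance $\lesssim1$ of one of its endpoints.

Finally $\de(v)\lesssim|B_v|$, and by (G1) each arc equals $B_v$ for $\lesssim1$ vertices. Hence
\[
\sum_v\de(v)\langle F\rangle_{B_v}^2\lesssim\sum_v\int_{B_v}F^2\lesssim\int F^2 .\qedhere
\]
\end{proof}

For a power of two $d$, let $V_d$ be the set of vertices of $\cG$ with weight in $[d,2d)$.

\begin{lemma}[Mass on hubs]\label{lem:trace}
For $1\leq\rho\leq d^{a-1}$,
\[
\sum_{v\in V_d}\de(v)f(v)^2\lesssim\rho^{-1}\bigl(\|f\|^2+\rho^a\cD(f)\bigr).
\]
\end{lemma}

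\begin{proof}
By \eqref{eq:bottom} and \eqref{eq:P3} we may assume that $\rho$ is log-large. We may also assume $V_d\neq\varnothing$, so that $\rho d\leq d^a\lesssim n$.

Let $\ell$ be the smallest scale which is at least $\rho^2$. Use the arcs $B$ of the largest scale which is at most $\rho d$. Then $|B|\approx\rho d\geq\rho^{1+1/(a-1)}$ and $1/(a-1)>1$, so $\ell\leq|B|\leq d\sqrt\ell$. By (G1), each $B$ carries $\lesssim1$ vertices of $V_d$. Now \eqref{eq:P2} gives
\[
\sum_{v\in V_d}d\,f(v)^2\lesssim\rho^{-1}\int F_\ell^2+\rho^{a-1}\cD(f).
\]
By \eqref{eq:bottom} and \eqref{eq:P1}, $\int F_\ell^2\lesssim\|f\|^2+\rho^{2a-2}\cD(f)$. This suffices because $2a-2<a$.
\end{proof}

The next lemma turns such inequalities into bounds from every initial state. Note that $|V|$, $q$ and $1/\pi$ are all at most $n^{O(1)}$.

\begin{lemma}[Pointwise bounds]\label{lem:point}
Let $0\leq h\leq q$, $t\geq1$ and $b\geq1/n$. Suppose that for all $f$,
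\[
\sum_v\de(v)^{1-\varphi}h(v)f(v)^2\leq b\bigl(\|f\|^2+t\cD(f)\bigr).
\]
Then $\int_0^{2t}p_rh(x)\,dr\lesssim bt$ and $p_th(x)\lesssim b$ for every $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:fk}, $\e_x\exp\bigl((bt)^{-1}\int_0^{2t}h(X_r)\,dr\bigr)\leq e^2/\pi(x)$. Jensen's inequality gives the first claim.

The function $z\mapsto e^{zQ}h(x)$ is analytic, and by reversibility it is bounded by $n^{O(1)}$ on $\operatorname{Re}z\geq0$. Its Taylor polynomial $\psi$ at $3t/2$, of some degree $j=O(\log n)$, therefore approximates it within $1/n$ on $[t,2t]$. Markov's polynomial inequality states that $\max|\psi'|\leq(2j^2/t)\max|\psi|$ on this interval. It implies
\[
\max_{[t,2t]}|\psi|\leq\frac{Cj^2}t\int_t^{2t}|\psi|\lesssim b,
\]
which gives the second claim.
\end{proof}

\subsection{Effective size and dispersion on the hyperbolic graph}\label{sec:hrg}

\begin{proof}[Proof of Proposition \ref{prop:hrg}(i)]
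For $g\geq0$, the measure $\mu=\de^{1-\varphi}g^2/\|g\|^2$ has
\[
I(\mu)=\frac{\cD(g)}{\|g\|^2},\qquad
\sum_vq(v)\mu(v)^2=\frac{\sum_v\de(v)^{2-\varphi}g(v)^4}{\|g\|^4}.
\]
Recall that $(a-1)\beta=(2-a-\varphi)_+/a$.

\emph{Lower bound.} Given a scale $\ell$, let $d$ be the smallest power of two with $d^a\geq2\ell\log^2n$. By (G2), at least half of the arcs of length $\ell$ carry no vertex of weight $d$ or more. Let $g$ be the indicator of the vertices of $\cG$ with angle in these arcs. Counting vertices in tiles of scale $\ell_0$ gives $\|g\|^2\gtrsim n$. By (G4) and (G2),
\[
\cD(g)\lesssim n\ell^{1-a},\qquad
\sum_v\de(v)^{2-\varphi}g(v)^4\lesssim n\,d^{(2-a-\varphi)_+}\approx n\,\ell^{(a-1)\beta}.
\]
So $\cN(s)\gtrsim n\ell^{(1-a)\beta}$ whenever $s\ell^{a-1}$ is log-large. This also holds for $\ell=n$ and every $s$, since then $\cD(g)=0$. Taking the smallest admissible $\ell$ proves the lower bound.

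\emph{Upper bound.} If $\beta=0$ or $s\gtrsim1$, use $\cN\leq|V|$. Otherwise choose a log-large scale $\ell\approx n\wedge s^{-1/(a-1)}$ for which $1/(s\ell^{a-1})$ is also log-large. Let $d$ be the largest power of two with $d^a\log^2n\leq\ell$. By (G1), every arc $B$ of length $\ell$ carries a vertex $v_B\in V_d$.

Let $\ell'$ be the smallest scale which is at least $(\ell/d)^2$. Then $\ell'\leq\ell$ because $a<2$, and $(\ell')^\alpha\approx\ell^{a-1}$. Apply \eqref{eq:P2} at scale $\ell'$ to each $v_B$, and combine it with \eqref{eq:P1}, to obtain
\[
\int F_\ell^2\leq2\ell\sum_B\langle F_{\ell'}\rangle_B^2+2\int(F_\ell-F_{\ell'})^2
\lesssim\ell\sum_Bf(v_B)^2+\ell^{a-1}\cD(f).
\]
By \eqref{eq:P3} and \eqref{eq:P1}, the same bound holds for $\|f\|^2$. If $\cD(g)\leq s\|g\|^2$, our choice of $\ell$ lets us absorb the last term, giving $\sum_Bg(v_B)^2\gtrsim\|g\|^2/\ell$. There are $n/\ell$ arcs, so Cauchy--Schwarz gives
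\[
\sum_v\de(v)^{2-\varphi}g(v)^4\gtrsim\frac{d^{2-\varphi}}{n\ell}\|g\|^4\approx\frac{\ell^{(a-1)\beta}}n\|g\|^4 .
\]
This is the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hrg}(ii)]
Condition (D1) holds with $L=O(\log n)$. By \eqref{eq:bottom} and \eqref{eq:P3}, Lemma \ref{lem:point} applies with $h=q$, $t=1$ and $b\approx1$. This gives (D2), and also $\gamma(1)\lesssim1$. We next show that
\begin{equation}\label{eq:gamma}
\gamma(t)\lesssim t^{-2/a},\qquad1\leq t\leq n^{a-1}.
\end{equation}
As $\gamma$ is nonincreasing, we may take $t$ to be log-large.

Fix $x$ and put $f_t:=p_t(x,\cdot)/\de^{1-\varphi}$. Averaging over the arcs of length $\ell$ is an orthogonal projection, so for any $f$,
\[
\int F^2\leq\int(F-F_\ell)^2+\frac1\ell\Bigl(\int|F|\Bigr)^2 .
\]
With \eqref{eq:bottom}, \eqref{eq:P1} and \eqref{eq:P3}, this gives the Nash-type inequality
\[
\|f_r\|^2\lesssim\ell^{a-1}\cD(f_r)+1/\ell\qquad\text{for all }r\geq0.
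\]
We have $\partial_r\|f_r\|^2=-2\cD(f_r)$ and $\|f_0\|^2\leq n^{O(1)}$. Choose $\ell\approx t^{1/(a-1)}$ with $t/\ell^{a-1}$ log-large. Gr\"onwall's inequality then gives $\|f_{t/2}\|^2\lesssim1/\ell$. Since $\cD(f_r)$ is nonincreasing,
\begin{equation}\label{eq:nash}
\|f_t\|^2+t\cD(f_t)\lesssim t^{-1/(a-1)}.
\end{equation}

Split the vertices at weight $d_*:=t^{1/(a(a-1))}$. For $d<d_*$, use Lemma \ref{lem:trace} with $\rho=d^{a-1}$, so that $\rho^a\leq t$. By \eqref{eq:nash},
\[
\sum_{y\in V_d}q(y)p_t(x,y)^2\leq\sum_{y\in V_d}\de(y)^2f_t(y)^2\lesssim d_*^{2-a}t^{-1/(a-1)}=t^{-2/a}.
\]
There are $O(\log n)$ such values of $d$.

Let $V^+$ be the union of the $V_d$ with $d\geq d_*$. Lemma \ref{lem:trace} with $\rho=t^{1/a}$ verifies the hypothesis of Lemma \ref{lem:point} for $h=q\1_{V^+}$ and $b\approx t^{-1/a}$. Since $q\geq1$,
\[
\sum_{y\in V^+}q(y)p_t(x,y)^2\leq(p_th(x))^2\lesssim t^{-2/a}.
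\]
This proves \eqref{eq:gamma}.

Finally, apply \eqref{eq:P3} to $f$ minus the constant $F_n$, and use \eqref{eq:P1}. This gives $t_{\rm rel}\lesssim n^{a-1}$. So there is $t_1\approx n^{a-1}$ such that $p_t(x,y)\leq2\pi(y)$, and hence $\gamma(t)\leq4/\cN(0)$, for $t\geq t_1$. By monotonicity \eqref{eq:gamma} extends to $t\leq t_1$. Thus (D3) holds with $1+\delta=2/a=1/\alpha$.
\end{proof}

\appendix

\section{Geometry of the giant component}

Here we prove the facts about the hyperbolic graph which were used above. Estimates of this kind are standard; see \cite{KM,KSS}. We write $|v-z|$ for the distance between the angles of $v$ and $z$ on the circle of length $n$.

\begin{lemma}[Counts]\label{lem:counts}
There is a constant $C_0\geq2$ such that with high probability, for all distinct vertices of the full graph,
\begin{equation}\label{eq:adj}
|v-z|\leq w(v)w(z)/C_0\ \Longrightarrow\ v\sim z\ \Longrightarrow\ |v-z|\leq C_0w(v)w(z),
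\end{equation}
and the following hold for all arcs $B$, scales $\ell$ and $d\in\{1,2,4,\dots\}$.
\begin{enumerate}[label=(G\arabic*)]
\item The number of vertices with angle in $B$ and weight in $[d,2d)$ is $\lesssim1+|B|d^{-a}$. It is positive if $|B|\geq d^a\log^2n$.
\item At most $nd^{-a}\log^2n$ vertices have weight at least $d$. In particular, all weights are $\lesssim n^{1/a}$.
\item $|\cT(B)|\gtrsim|B|^{1-\alpha}$.
\item The number of edges joining different arcs of length $\ell$ is $\lesssim n\ell^{1-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of position $x$ and weight $w$, the intensity of the vertices is at most $Cw^{-1-a}\,dx\,dw$, and it has this order at radii $r\geq1$. Poisson tail bounds and a union bound give (G1) and (G3). Markov's inequality, summed over the $O(\log n)$ possible values of $d$, gives (G2). On the event (G2) all radii are at least $1$.

By the hyperbolic law of cosines, points at radii $r,r'$ and angular separation $\vartheta\in[0,\pi]$ are adjacent exactly when
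\[
2\sin^2(\vartheta/2)<\frac{\cosh R-\cosh(r-r')}{\sinh r\sinh r'}.
\]
For $r,r'\in[1,R]$ the right-hand side is $\asymp e^{R-r-r'}\asymp(ww'/n)^2$. This proves \eqref{eq:adj}.

Consequently, among points of radius at least $1$, the intensity of adjacent pairs at distance $u$ is at most $C(1+u)^{-a}\log n$. The mean number of such edges joining different arcs of length $\ell$ is at most
\[
Cn\log n\int_0^\infty(1+u)^{-a}\min\{1,u/\ell\}\,du\leq C'n\ell^{1-a}\log n .
\]
Markov's inequality and a union bound over scales give (G4).
\end{proof}

By \eqref{eq:adj} and the definition of a tile,
\begin{equation}\label{eq:star}
\text{if all of $B$ is within distance $w(v)\sqrt{|B|}$ of $v$, then $v$ is adjacent to all of $\cT(B)\setminus\{v\}$.}
\end{equation}
So each tile is a clique and is completely joined to the tile of the parent arc.

\begin{lemma}[Local paths and degrees]\label{lem:local}
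On the event of Lemma \ref{lem:counts}, for large $n$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\cG$ contains all tiles and all vertices of weight at least $\ell_0$.
\item Every $v\in\cG$ with $w(v)<\ell_0$ is joined to $\cT(B_v)$, for some arc $B_v$ of length $\ell_0$ within distance $\lesssim1$ of $v$, by a path of length $\lesssim1$. Every edge of this path has an endpoint within distance $\lesssim1$ of $v$.
\item $\de(v)\approx w(v)$ for all $v\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{high} if its weight is at least $\ell_0$, and \emph{low} otherwise. By \eqref{eq:star}, a high vertex is adjacent to the tile of the arc of length $\ell_0$ containing its angle. So the tiles and the high vertices lie in one component, which has $\gtrsim n$ vertices.

Let $\ell_1$ be the smallest scale with $\sqrt{\ell_1}\geq2C_0\ell_0^2$, and let $v$ be low. An edge between low vertices has length at most $C_0\ell_0^2$. A path of low vertices from $v$ which reaches distance $2\ell_1$ crosses a whole arc of length $\ell_1$. It therefore passes within distance $C_0\ell_0^2$ of a vertex in the tile of that arc. By \eqref{eq:adj} the path is adjacent to this vertex, which is high.

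There are thus two possibilities. In the first, the component of $v$ consists of low vertices within distance $2\ell_1$ of $v$, and has size $\lesssim1$ by (G1). In the second, a simple path of low vertices within distance $3\ell_1$ of $v$ joins it to a vertex $x$ with a high neighbour $y$. This path has length $\lesssim1$, again by (G1). In particular (i) follows.

For (ii), suppose first that $w(y)<2\sqrt{\ell_1}$. Then $y$ is within distance $\lesssim1$ of $v$, and we step from $y$ to its tile of scale $\ell_0$. Otherwise, the arc of length $\ell_1$ containing the angle of $x$ is within distance
\[
C_0\ell_0w(y)+\ell_1\leq w(y)\sqrt{\ell_1}
\]
of $y$. By \eqref{eq:star} we can step from $y$ to the tile of this arc, and then descend through tiles to scale $\ell_0$.

For (iii), \eqref{eq:adj} and (G1) show that $v$ has $\lesssim1+w(v)d^{1-a}$ neighbours with weight in $[d,2d)$. Summing over $d$ gives $\de(v)\lesssim w(v)$. Conversely, a high vertex is adjacent to $\gtrsim w(v)$ tiles of scale $\ell_0$ by \eqref{eq:star}, and a low vertex of $\cG$ has degree at least one.
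\end{proof}

\end{document}
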